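# Symmetry breaking and pinning of bright solitons in a spin-tensor-momentum-coupled Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without any ansatz, the symmetries of ground-state bright solitons in a spin-tensor-momentum-coupled condensate with density interaction $g_0<0$ and spin interaction $|g_2|\le|g_0|$. Every ground state is invariant under parity combined with complex conjugation. The spin-rotation symmetry holds at all Raman couplings if and only if $g_2\ge0$ or the quadratic Zeeman shift is nonnegative. Otherwise it breaks spontaneously, and we obtain the critical coupling and the magnetization exactly in two limits. Any nonzero $g_2$ pins the solitons to a lattice, on which they are nonlinearly stable.

## I. Introduction

Raman lasers couple the hyperfine spin of ultracold atoms to their momentum [1]. In an attractive Bose-Einstein condensate (BEC), this spin-orbit coupling (SOC) produces complex-valued bright solitons whose shapes depend on their velocity [2,3].

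Luo, Sun and Zhang proposed a spin-tensor-momentum coupling (STMC) for spin-1 atoms [4]. They showed that one spin state is dark to the lasers and that the spin interaction becomes spatially modulated. For a uniform repulsive gas they found, variationally and numerically, phases in which the dark state is occupied.

Sun, Chen, Chen and Zhang studied STMC bright solitons with SU(3)-symmetric attraction, $g_2=0$ [5]. From imaginary-time evolution and a variational ansatz they concluded that the solitons have two symmetries: parity combined with conjugation, and a spin rotation by $\pi$. They used the second to explain why accelerated solitons keep their shape. Related work describes magnetic stripe solitons [6] and spin-nematic solitary waves with oscillatory motion [7]. Ground states of ferromagnetic spinors have been classified rigorously in the absence of Raman coupling [8]. To our knowledge, the symmetries of STMC solitons have not been proved, and their range of validity is unknown. A minimizer of an attractive energy need not share the symmetries of that energy.

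In this paper we settle the question for $g_0<0$ and $|g_2|\le|g_0|$. Both symmetries of Ref. [5] hold at $g_2=0$ for all values of the other parameters. The first survives the spin interaction. The second can be broken by an arbitrarily weak ferromagnetic interaction, and we identify exactly the signs of the parameters for which this happens. We also show that symmetric solitons can travel rigidly only at $g_2=0$.

The passage to the modulus of the Fourier transform, and the analysis of its equality case, are adapted from the scalar theory of Refs. [9,10]. Our merging of spin components is a momentum-space analogue of the mass redistribution of Lin and Chern [11].

Section II introduces the model. Section III treats the symmetries of the solitons, their dependence on the parameters, and their dynamics. Section IV concludes.

## II. Model and Hamiltonian

We use the recoil units of Ref. [5]. The wave function is $\Psi=(\Psi_1,\Psi_2,\Psi_3)^T\in H^1(\mathbb R;\mathbb C^3)$, with $n_j=|\Psi_j|^2$, $n=\sum_jn_j$ and $\int n=1$. The atom number is absorbed into the couplings. The Hamiltonian and the Gross-Pitaevskii (GP) energy are [4]

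$$H=-\partial_x^2+(4i\partial_x+4+\Delta)F_z^2+\sqrt2\,\Omega F_x,$$

$$E[\Psi]=\int\Big(\Psi^\dagger H\Psi+\frac{g_0}{2}n^2+\frac{g_2}{2}|\mathbf f|^2\Big)dx. \tag{1}$$

Here $\mathbf f=\phi^\dagger\mathbf F\phi$ is the spin density of the laboratory-frame state $\phi=e^{-2ixF_z^2}\Psi$, so that

$$|\mathbf f|^2=n^2-|\Psi_2^2-2e^{-4ix}\Psi_1\Psi_3|^2 .$$

The GP equation is $i\partial_t\Psi=\delta E/\delta\bar\Psi$. At $g_2=0$ it is the equation of Ref. [5]. A *ground state* is a normalized minimizer of $E$, and $E_*$ is the infimum.

Throughout, $\Delta$ is real and

$$a=-g_0>0,\qquad b=-g_2\in[-a,a],\qquad w=\sqrt2\,\Omega>0 .$$

Thus $b>0$ is ferromagnetic. The sign of $\Omega$ can be reversed by $\Psi_2\to-\Psi_2$.

Write $E=\langle\Psi,H\Psi\rangle-W/2$. Then $0\le W\le2a\int n^2$, and

$$W=\int\big[(a+b)(n_1^2+n_3^2+2n_1n_2+2n_2n_3)+an_2^2+2(a-b)n_1n_3\big]dx+4b\,\mathrm{Re}\,J, \tag{2}$$

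$$J[\Psi]=\int e^{-4ix}\Psi_1\Psi_3\bar\Psi_2^2\,dx .$$

All coefficients in the square bracket are nonnegative. A translation by $y$ multiplies $J$ by $e^{-4iy}$, and $be^{-4iy}=|b|$ exactly when $y$ belongs to

$$\Lambda=\begin{cases}\frac\pi2\mathbb Z,&g_2<0,\\ \mathbb R,&g_2=0,\\ \frac\pi4+\frac\pi2\mathbb Z,&g_2>0.\end{cases} \tag{3}$$

For SOC the laboratory-frame state is $e^{-2ixF_z}\Psi$. The factor $e^{-4ix}$ is then absent, and the energy is translation invariant for every $g_2$.

A hat denotes the unitary Fourier transform, and $\|\cdot\|$ is the $L^2$ norm. The symbol of $H$ is

$$h(k)=\begin{pmatrix}(k-2)^2+\Delta&\Omega&0\\ \Omega&k^2&\Omega\\0&\Omega&(k-2)^2+\Delta\end{pmatrix}.$$

The bottom of the spectrum satisfies $e_0\le\min(0,\Delta)$. With $S=\mathrm{diag}(1,-1,1)$, the matrix $Sh(k)S$ is irreducible and has nonpositive off-diagonal entries.

## III. Bright solitons with STMC and spin interaction

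### Profiles and parity

**Theorem 1.** *Ground states exist. Each has the form*

$$\Psi(x)=e^{i\alpha}\Phi(x-x_0),\qquad x_0\in\Lambda, \tag{4}$$

*where $\hat\Phi_1$, $-\hat\Phi_2$ and $\hat\Phi_3$ are continuous and strictly positive. Hence $\Phi(-x)=\bar\Phi(x)$, and $x_0$ is the unique global maximum of the density.*

*Proof. Step 1: binding.* Choose $k_0$ and a unit vector $\xi$ with $h(k_0)\xi=e_0\xi$. By the Perron-Frobenius theorem we may take $S\xi>0$. Let $p$ be a normalized Gaussian, and translate $\xi e^{ik_0x}\sqrt\epsilon\,p(\epsilon x)$ to a point of $\Lambda$. This state has $\langle H\rangle=e_0+\epsilon^2\|p'\|^2$. Every term of (2) is nonnegative, and $\int n_2^2$ is a positive multiple of $\epsilon$. Taking $\epsilon$ small gives $E_*<e_0$.

*Step 2: compactness.* Put $K=\langle\Psi,(H-e_0)\Psi\rangle\ge0$, $\mathcal E=K-W/2$ and $\mathcal E_*=E_*-e_0<0$. By homogeneity, $\mathcal E[\Psi]\ge\nu^2\mathcal E_*$ whenever $\|\Psi\|^2=\nu\le1$.

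For normalized states, $W\le2a\|n\|_\infty\le2a\|\Psi'\|$. A minimizing sequence is therefore bounded in $H^1$, and $\mathcal E_*<0$ keeps $\|n\|_\infty$ away from zero. After translations by multiples of $\pi/2$, a subsequence converges weakly and locally uniformly to a limit of mass $\nu>0$.

Up to $o(1)$, both $K$ and $W$ split into contributions from the limit and the remainder; for $W$ this is the Brezis-Lieb lemma [12]. Hence $\mathcal E_*\ge[\nu^2+(1-\nu)^2]\mathcal E_*$, which forces $\nu=1$. Then $W$ and $K$ converge. The subsequence thus converges in $H^1$ to a ground state.

A ground state solves $(H-\mu)\Psi=N$, with $N=\frac12\delta W/\delta\bar\Psi\in L^1$ and

$$\mu=E_*-W/2<e_0 . \tag{5}$$

In particular, $\hat\Psi=(h-\mu)^{-1}\hat N$ is continuous.

*Step 3: positivity.* Given a ground state $\Psi$, define $\Phi$ by $(S\hat\Phi)_j=|\hat\Psi_j|$, and take $y\in\Lambda$. In Fourier variables, each quartic integral in (2) is the integral of four amplitudes against a positive measure. Its modulus is therefore at most its value at $\Phi$. Passing to $\Phi$ does not increase the Raman energy and preserves the other quadratic terms. So $\Phi(\cdot-y)$ is a ground state, and each of these comparisons that enters $E$ with a nonzero coefficient is an equality.

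Translate the equation of this ground state back by $y$. All its nonlinear coefficients are then nonnegative, so $S\hat N\ge0$. By (5), $S(h-\mu)S$ is positive definite. Being irreducible with nonpositive off-diagonal entries, it has an inverse with strictly positive entries. All three components of $S\hat\Phi$ are therefore positive wherever $\hat N\ne0$.

Consequently the open set $O=\{\hat\Phi_2\ne0\}$ is nonempty. The term $a|\Phi_2|^2\Phi_2$ in $N$ shows that $\hat N\neq0$ on $O+O-O$, so $O\supset O+O-O$. Any interval in $O$ can thus be tripled about its midpoint. Hence $O=\mathbb R$, and $S\hat\Phi>0$ everywhere.

*Step 4: phases.* Write $\hat\Psi_2=e^{i\theta(k)}\hat\Phi_2$ with $\theta$ continuous. Equality in $\int n_2^2$ gives

$$\theta(k_1)+\theta(k_2)=\theta(k_3)+\theta(k_1+k_2-k_3)$$

modulo $2\pi$, and then exactly by continuity. Thus $\theta=\alpha-kx_0$. Equality in the Raman energy gives $\hat\Psi_1$ and $\hat\Psi_3$ the same phase factor. Finally,

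$$E[\Phi(\cdot-x_0)]=\mathrm{const}+2g_2J[\Phi]\cos4x_0,\qquad J[\Phi]>0, \tag{6}$$

so $x_0\in\Lambda$. The density of $\Phi$ has a strictly positive Fourier transform, so its only global maximum is at the origin. ∎

### Spin-rotation symmetry

The rotation $\mathcal R=e^{i\pi F_x}$ maps $\Psi$ to $-(\Psi_3,\Psi_2,\Psi_1)^T$ and preserves $E$ for every $g_2$. We call a state *symmetric* if $\Psi_1=\Psi_3$. A ground state has $\Psi_2\not\equiv0$, so it is an eigenvector of $\mathcal R$ only if it is symmetric.

**Theorem 2.** *(a) If $g_2\ge0$ or $\Delta\ge0$, every ground state is symmetric.*

*(b) If $g_2<0$ and $\Delta<0$, put $\delta=-\Delta$, $\gamma=b(2a+b)/48$ and $A=a+2b$. No ground state is symmetric when*

$$w<w_-=\sqrt{\gamma^2+\gamma\delta}-\gamma . \tag{7}$$

*Every ground state is symmetric when*

$$w^2>w_+^2=(1+\sqrt2)\,bA\,[(A+2)^2+\delta]. \tag{8}$$

Since $w_->0$, the condition in (a) is necessary as well as sufficient for symmetry at all Raman couplings. The bounds $w_\pm$ have the same order, $\sqrt b$ as $b\to0$ and $\sqrt\delta$ as $\delta\to\infty$.

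For the proof, take $\Phi$ from (4) and introduce the bright, dark and middle components

$$u=e^{-2ix}\frac{\Phi_1+\Phi_3}{\sqrt2},\qquad v=e^{-2ix}\frac{\Phi_1-\Phi_3}{\sqrt2},\qquad z=-\Phi_2 .$$

Their Fourier transforms are real, with $\hat u>|\hat v|$ and $\hat z>0$. Symmetry means $v=0$. With $G=a+b$,

$$E=\int\Big[|u'|^2+|v'|^2+|z'|^2+\Delta(|u|^2+|v|^2)-2w\,\mathrm{Re}(e^{-2ix}\bar uz)-\frac G2n^2+\frac b2|\Theta|^2\Big]dx, \tag{9}$$

where $\Theta=z^2+v^2-u^2$ for $b>0$ and $\Theta=z^2-v^2+u^2$ for $b\le0$. The ground state minimizes (9) among all normalized triples. Its Raman energy is $-2w\int\hat u(k-2)\hat z(k)\,dk$.

Let $p$ be $u$ or $z$. To *merge $v$ into $p$* is to replace $(p,v)$ by $(m,0)$, where $\hat m=(\hat p^2+\hat v^2)^{1/2}$. Merging has four properties.

1. It preserves the norm and the kinetic energy, by Plancherel's theorem.
2. It strictly lowers the Raman energy unless $v=0$, because $\hat u,\hat z>0$.
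3. The Fourier transforms of $|p|^2+|v|^2$ and $p^2\pm v^2$ are bounded in modulus by those of $|m|^2$ and $m^2$, respectively. This follows from $|\hat p(k)\hat p(k')\pm\hat v(k)\hat v(k')|\le\hat m(k)\hat m(k')$.
4. $\int|p\pm iv|^4\le\int|m|^4$, because $\hat p$ and $\hat v$ are real and so $|\hat p\pm i\hat v|=\hat m$.

*Proof of (a).* If $b\le0$, merge $v$ into $u$. The Zeeman energy is unchanged. By property 3, neither $\int n^2$ nor $\int|\Theta|^2$ decreases, and both enter (9) with nonpositive coefficients. Property 2 then forces $v=0$.

If $b>0$ and $\Delta\ge0$, merge $v$ into $z$ instead. The Zeeman energy changes by $-\Delta\|v\|^2\le0$. With $\rho=|z|^2+|v|^2$, the integrand of $W$ is

$$\begin{aligned}Gn^2-b|\Theta|^2={}&a|u|^4+2G|u|^2\rho+2b\,\mathrm{Re}[\bar u^2(z^2+v^2)]\\&+(a-b)\rho^2+\frac b2\big(|z+iv|^4+|z-iv|^4\big).\end{aligned}$$

All coefficients are nonnegative. By properties 3 and 4, none of the integrals decreases. Again $v=0$.

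*Proof of (7).* We use the sharp inequality $\int|p|^4\le\|p\|^3\|p'\|/\sqrt3$ [13]. It implies that the minimum of $\int(|p'|^2-\frac G2|p|^4)$ at $\|p\|=1$ is $-G^2/48$. Up to translation and phase, the only minimizer is

$$Q(x)=\sqrt{\kappa/2}\,\operatorname{sech}\kappa x,\qquad\kappa=G/4 .$$

The trial state $u=v=Q/\sqrt2$, $z=0$ therefore has energy $\Delta-a^2/48-\gamma$.

For $b>0$ the spin density satisfies

$$|\mathbf f|^2=4(\mathrm{Re}\,\bar uz)^2+4(\mathrm{Re}\,\bar uv)^2+4(\mathrm{Im}\,\bar vz)^2 . \tag{10}$$

Suppose $v=0$. Write $\|u\|=\cos(\vartheta/2)$ and $\|z\|=\sin(\vartheta/2)$, and let $T=\|u'\|^2+\|z'\|^2$. Applying the sharp inequality to $\sqrt n$, $u$ and $z$ gives

$$\int n^2\le\sqrt{T/3},\qquad\int|\mathbf f|^2\le4\|u\|_4^2\|z\|_4^2\le(\sin\vartheta)^{3/2}\sqrt{T/3}\le\sin\vartheta\,\sqrt{T/3}.$$

Minimize over $T$ and use $(a+b\sin\vartheta)^2\le a^2+48\gamma\sin\vartheta$. This yields

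$$\begin{aligned}E&\ge\Delta-\frac{a^2}{48}+\frac\delta2(1-\cos\vartheta)-(w+\gamma)\sin\vartheta\\&\ge\Delta-\frac{a^2}{48}+\frac\delta2-\sqrt{\delta^2/4+(w+\gamma)^2}.\end{aligned}$$

For $w<w_-$ this exceeds the trial energy.

*Proof of (8).* A ground state obeys

$$(-\partial_x^2+\Delta-\mu)v=Gnv-b\Theta\bar v, \tag{11}$$

$$(-\partial_x^2-\mu)z=Gnz-b\Theta\bar z+we^{2ix}u . \tag{12}$$

Suppose $v\ne0$, and put $\eta=v/\|v\|$ and $s=\|\eta'\|$. Test (11) with $v$, using $|\Theta|\le n$ and $\|\eta\|_\infty^2\le s$:

$$s^2+\Delta-\mu\le A\int n|\eta|^2,\qquad\int n|\eta|^2\le s . \tag{13}$$

Since $\mu<\Delta$, it follows that $s\le A$ and $(s+2)^2-\mu\le(A+2)^2+\delta$.

By Step 3 above, the cubic terms in (12) together have a nonnegative Fourier transform. Hence

$$[(k+2)^2-\mu]\,\hat z(k+2)\ge w\hat u(k).$$

Now merge $v$ into $u$. Because $|\hat v|<\hat u$, we have $\hat m-\hat u\ge\hat v^2/[(1+\sqrt2)\hat u]$. The Raman energy therefore drops by at least

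$$\frac{2w^2}{1+\sqrt2}\int\frac{\hat v(k)^2\,dk}{(k+2)^2-\mu}\ge\frac{2w^2\|v\|^2}{(1+\sqrt2)[(A+2)^2+\delta]},$$

where we used Jensen's inequality.

Neither $\int n^2$ nor the integral of the first term of (10) decreases. Losing the other two terms costs at most $2b\int n|v|^2\le2bA\|v\|^2$. Minimality then requires $w\le w_+$. ∎

### Dependence on $\Delta$ and $\Omega$

We next locate the transition in the region $g_2<0$, $\Delta<0$. Let $M=\int(n_1-n_3)=2\,\mathrm{Re}\int\bar uv$ be the magnetization, and define

$$r=\int Q^2\cos2x\,dx=\frac{\pi/\kappa}{\sinh(\pi/\kappa)},$$

$$\chi=\frac1\delta\left[1-\frac\pi\kappa\int\frac{\operatorname{sech}^2[\pi(k-2)/2\kappa]}{k^2+\kappa^2+\delta}\,dk\right]. \tag{14}$$

**Theorem 3.** *Consider a sequence of parameters with $w\to0$ in either of the following regimes, with $\tau\in[0,\infty]$.*

*(i) $a$ and $b>0$ are fixed, $\delta\to0^+$, and $wr/\delta\to\tau$.*

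*(ii) $a$ and $\delta>0$ are fixed, $b\to0^+$, and $6\chi w^2/(ab)\to\tau$, where $\chi$ is evaluated at $\kappa=a/4$.*

*If $\tau>1$, eventually every ground state is symmetric. If $\tau<1$, eventually none is, and $|M|\to\sqrt{1-\tau^2}$.*

In the original parameters, the critical coupling and the magnetization below it are

$$\text{(i)}\quad\Omega_c\simeq\frac{|\Delta|}{\sqrt2\,r},\qquad|M|\simeq\sqrt{1-\Omega^2/\Omega_c^2};$$

$$\text{(ii)}\quad\Omega_c\simeq\sqrt{\frac{g_0g_2}{12\chi}},\qquad|M|\simeq\sqrt{1-\Omega^4/\Omega_c^4}.$$

Neither limit requires the density attraction to be weak. Regime (ii) is the one relevant to atoms with $|g_2|\ll|g_0|$.

*Proof.* Take any ground states along the sequence. It suffices to treat subsequences on which either $v=0$ throughout or $v\ne0$ throughout. We show that the first case implies $\tau\ge1$, and that the second implies $\tau\le1$ and $|M|\to\sqrt{1-\tau^2}$.

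At the limiting parameters, (9) becomes

$$E-\Delta=\int\Big[|u'|^2+|v'|^2+|z'|^2-\frac G2n^2+\frac b2|\Theta|^2+\delta|z|^2\Big]dx\ge-\frac{G^2}{48}.$$

To find the equality cases, write the triple as $\sqrt n\,\zeta$. Its kinetic density is $|(\sqrt n)'|^2+n|\zeta'|^2$. Equality thus holds exactly for translates of $Q\zeta$, where $\zeta$ is a constant unit vector with $b\Theta(\zeta)=0$ and $\delta\zeta_z=0$.

Our ground states are bounded in $H^1$ and form a minimizing sequence for this functional. Step 2 of Theorem 1 applies, and no translation is needed because the densities peak at the origin. Along a subsequence,

$$(u,v,z)\to Q\zeta\ \text{ in }H^1,\qquad\mu-\Delta\to-\kappa^2,\qquad\|b\Theta\|_\infty\to0 .$$

Here $\zeta$ is real, with $\zeta_u\ge|\zeta_v|$ and $\zeta_z\ge0$.

If $v\ne0$, then (13) shows that $\eta$ is bounded in $H^1$ and that $\int n|\eta|^2$ stays away from zero. So $\eta$ has a nonzero weak limit. By (11), this limit lies in the kernel of

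$$L=-\partial_x^2+\kappa^2-2\kappa^2\operatorname{sech}^2\kappa x\ge0,$$

which is spanned by $Q$. Thus $\eta\rightharpoonup\lambda Q$ with $\lambda$ real and nonzero.

*Regime (i).* Here $\zeta_u^2=\zeta_v^2+\zeta_z^2=1/2$. Rotate the pair $(v,z)$ by a real angle $\epsilon$. Only the Zeeman and Raman energies change, and stationarity gives

$$\delta\,\mathrm{Re}\int\bar zv=w\,\mathrm{Re}\int e^{-2ix}\bar uv .$$

If $v\ne0$, divide by $\|v\|$ and pass to the limit. This gives $\zeta_z=\tau\zeta_u$. Hence $\tau\le1$ and $|M|\to2|\zeta_u\zeta_v|=\sqrt{1-\tau^2}$.

If $v=0$, the coefficient of $\epsilon^2$ in the energy is

$$w\,\mathrm{Re}\int e^{-2ix}\bar uz-\delta\|z\|^2=w\Big(\frac r2+o(1)\Big)-\delta\Big(\frac12+o(1)\Big).$$

It must be nonnegative, so $\tau\ge1$.

*Regime (ii).* Here $\zeta_z=0$. The operator acting on $z$ in (12) differs from $L+\delta$ by a real-linear operator whose norm tends to zero. Therefore

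$$z/w\to\zeta_u(L+\delta)^{-1}e^{2ix}Q\quad\text{in }L^2 .$$

With $B=\partial_x+\kappa\tanh\kappa x$, we have $L=B^\dagger B$, $BB^\dagger=-\partial_x^2+\kappa^2$ and $B(e^{2ix}Q)=2ie^{2ix}Q$. We also have

$$(L+\delta)^{-1}=\delta^{-1}\big[1-B^\dagger(BB^\dagger+\delta)^{-1}B\big],\qquad\hat Q(k)^2=\frac\pi{4\kappa}\operatorname{sech}^2\frac{\pi k}{2\kappa}.$$

Together these identify (14) as $\chi=\langle e^{2ix}Q,(L+\delta)^{-1}e^{2ix}Q\rangle>0$.

Now rotate the pair $(u,v)$ by $\epsilon$. Only the Raman energy and $\Theta$ change, and stationarity gives

$$w\,\mathrm{Re}\int e^{-2ix}\bar vz+2b\,\mathrm{Re}\int\bar\Theta uv=0 .$$

If $v\ne0$, divide by $\|v\|$ and use $\int Q^4=a/12$. The limit is $\zeta_u^2-\zeta_v^2=\tau$. Hence $\tau\le1$ and $|M|\to\sqrt{1-\tau^2}$.

If $v=0$, the coefficient of $\epsilon^2$ is

$$w\,\mathrm{Re}\int e^{-2ix}\bar uz+2b\,\mathrm{Re}\int\bar\Theta u^2=w^2\big(\chi+o(1)\big)-b\Big(\frac a6+o(1)\Big).$$

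It must be nonnegative, so $\tau\ge1$. ∎

### Dynamics

The GP equation is globally well posed in $H^1$ and conserves norm and energy, by the standard theory of cubic equations in one dimension [14]. Let $\mathcal G$ be the set of ground states, and $\mathcal G_{x_0}$ the subset centered at $x_0$.

**Theorem 4.** *(a) The set $\mathcal G$ is stable: a solution stays within any prescribed $H^1$ distance of $\mathcal G$ for all time if it starts close enough. If $g_2\ne0$, each $\mathcal G_{x_0}$ is separately stable.*

*(b) If $g_2\ne0$, every traveling solution $e^{-i\mu t}\Phi(x-ct)$ with $c\ne0$ and $\Phi\in H^1$ has $\Phi_2=0$ and $\Phi_1=-\Phi_3$.*

*Proof.* (a) We follow Cazenave and Lions [15]. If $\mathcal G$ were unstable, the conservation laws would give, after normalization, a minimizing sequence that stays away from $\mathcal G$. This contradicts Step 2 of Theorem 1.

For $g_2\neq0$, the sets $\mathcal G_{x_0}$ are disjoint translates of one another. Each is compact, because Step 2 needs no translation when the density maximum is fixed. By compactness, the $L^2$ distance between far-apart translates tends to $\sqrt2$. Distinct sets are therefore separated by a fixed positive distance. A continuous trajectory that stays close to $\mathcal G$ cannot pass from one to another.

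(b) Use the coordinate $y=x-ct$. The only time-dependent terms in the equations for $\Phi_1$ and $\Phi_3$ are multiples of $be^{4i(y+ct)}\Phi_2^2\bar\Phi_3$ and $be^{4i(y+ct)}\Phi_2^2\bar\Phi_1$, so they must vanish. Thus $\Phi_1=\Phi_3=0$ on the open set where $\Phi_2\ne0$. On that set the first equation reduces to $\Omega\Phi_2=0$, a contradiction. Hence $\Phi_2\equiv0$, and the second equation gives $\Phi_1+\Phi_3=0$. ∎

The solutions left in (b) are ordinary sech solitons in the dark state, which the lasers do not address. Part (a) shows that a ground state given a sufficiently small kick $e^{iqx}$ remains at its site for all time.

The case $g_2=0$ is different. The substitution $\Psi=e^{iqx-iq^2t}\Phi(x-2qt,t)$ only replaces $\Delta$ by $\Delta-4q$ [5]. Theorems 1, 2(a) and 4(a) then give a stable set of symmetric solitons at every velocity.

## IV. Conclusion

For $g_0<0$ and $|g_2|\le|g_0|$, we have proved that STMC ground-state solitons exist, form a stable set, and have even real parts and odd imaginary parts after centering and fixing the phase. They satisfy $\Psi_1=\Psi_3$ at every Raman coupling exactly when $g_2\ge0$ or $\Delta\ge0$. In the remaining region the dark state is occupied at weak coupling and empty at strong coupling, and Theorem 3 gives the transition exactly in two limits.

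The spin interaction also separates STMC from SOC. It pins STMC solitons to a lattice whose spacing is a quarter of the Raman wavelength, and this lattice shifts by half a spacing when $g_2$ changes sign.

We have not proved that the profile at a given site is unique up to symmetries, or that a single critical curve lies between $w_-$ and $w_+$. The range $|g_2|>|g_0|$ also remains open.

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, and D. E. Pelinovsky, Phys. Rev. Lett. **110**, 264101 (2013).

[3] Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A **87**, 013614 (2013).

[4] X.-W. Luo, K. Sun, and C. Zhang, Phys. Rev. Lett. **119**, 193001 (2017).

[5] J. Sun, Y. Chen, X. Chen, and Y. Zhang, arXiv:2001.08794.

[6] L.-C. Zhao, X.-W. Luo, and C. Zhang, Phys. Rev. A **101**, 023621 (2020).

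[7] X. Qiu *et al.*, Phys. Rev. A **107**, 033308 (2023).

[8] J. Wei and M. Zhen, arXiv:2612.42815.

[9] E. Lenzmann and J. Sok, arXiv:1805.06294.

[10] L. Bugiera, E. Lenzmann, A. Schikorra, and J. Sok, arXiv:1908.06771.

[11] L. Lin and I-L. Chern, arXiv:1102.0832.

[12] H. Brezis and E. H. Lieb, Proc. Am. Math. Soc. **88**, 486 (1983).

[13] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[14] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
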